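\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FVP}{\mathsf{F}}
\newcommand{\CIP}{\mathsf{C}}
\newcommand{\KON}{\mathsf{K}}
\newcommand{\POL}{\mathsf{P}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\DAG}{\mathsf{DAGS}(N)}
\newcommand{\pa}{\mathit{pa}}
\newcommand{\ci}{\mathsf{c}}
\newcommand{\sepi}{\,|\,}

\title{Score equivalent facets of the family-variable polytope:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the {\em family-variable polytope}, over which one
optimizes when learning Bayesian network structure by integer linear
programming. Cussens, Haws and Studen\'y proved that its {\em score
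equivalent} (SE) facets are those containing all full graphs, and that
these facets correspond to extreme standardized supermodular functions.

We give a short proof from the definitions. The supermodular function is
read off from initial segments of total orders, and the supermodular cone
is recognized as a normal cone of the polytope. Neither covered arc
reversals nor the theory of conditional independence structures is needed.

We also recover the result of those authors on the constraints needed to
maximize an SE objective. Finally, an example with four variables shows
that, contrary to their conjecture, a face closed under Markov equivalence
need not be SE.
\end{abstract}

\section{Introduction}\label{sec.intro}

Score-based learning of {\em Bayesian network} (BN) structure asks for an
acyclic directed graph that best fits given data. In the {\em integer
linear programming} approach \cite{JSGM10,Cus10}, a graph is encoded by
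a zero-one vector recording the parent set of each node, and a linear
objective is maximized over the convex hull of these vectors, the {\em
family-variable polytope}. The usual objectives are {\em score equivalent}
(SE): they take equal values at graphs describing the same statistical
model. One therefore wants to know which facets are defined by such
objectives.

The answer is the main theorem of Cussens, Haws and Studen\'y
\cite{CHS17}: SE facets correspond to extreme rays of the cone of
standardized supermodular functions. Inequalities given by these functions
had been considered before for the standard-imset polytope
\cite{SV11,SH13}. An application to matroids is in \cite{Stu15}, and
further facets of the family-variable polytope are studied in
\cite{CJKB17}.

The proof in \cite{CHS17}, which is the only earlier one known to us,
rests on two outside results. The first is Chickering's description of
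Markov equivalence by covered arc reversals \cite{Chi95}. It yields linear
equations for SE objectives, which are then solved by induction. The second
is a characterization of extreme supermodular functions by the
independence models they produce \cite[Lemma~5.6]{Stu05}. It implies that
distinct extreme rays give incomparable faces, after which each direction
of the theorem is obtained by a decomposition into extreme rays.

Our proof uses neither result, and it also does without the induction, the
incomparability of faces and the decompositions. An objective which is
constant on full graphs has path-independent sums along chains of sets,
and this gives the set function at once. The full graphs are optimal
exactly when that function is supermodular. So the supermodular cone is a
normal cone of the polytope, and the extreme rays of a normal cone
correspond to facets for a reason unrelated to graphs.
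\smallskip

The note is organized as follows. Notation is fixed in
\S\,\ref{sec.notation}, and the fact about normal cones is proved in
\S\,\ref{sec.facets}. Increasing objectives are treated in
\S\,\ref{sec.increasing} and SE objectives in \S\,\ref{sec.SE}. The proof
of the main result, Theorem~\ref{thm.main} together with
Theorem~\ref{thm.equiv}, is completed in \S\,\ref{sec.super}. Two
supplements follow: \S\,\ref{sec.imset} derives the consequences for the
characteristic-imset polytope, and \S\,\ref{sec.example} gives a
counter-example to \cite[Conjecture~1]{CHS17}. We cite statements of
\cite{CHS17} by their numbers in the arXiv version; our three theorems
have the same numbers as there.

\section{Notation and basic concepts}\label{sec.notation}

Fix a finite set $N$ with $|N|\geq 2$. We write $\DAG$ for the set of
acyclic directed graphs with node set $N$, called simply {\em graphs}
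below, and $\pa_G(a)$ for the set of parents of $a$ in $G$. A graph is
{\em full} if any two of its nodes are adjacent. Full graphs correspond to
total orders of $N$, the parents of a node being its predecessors. Every
graph has a {\em consonant} order, in which parents precede their
children, and is thus a subgraph of a full graph.

An {\em immorality} is a configuration $b\to a\leftarrow t$ with $b$ and
$t$ distinct and non-adjacent. Graphs $G$ and $H$ are {\em Markov
equivalent}, written $G\sim H$, if they share their adjacencies and their
immoralities. The full graphs form one equivalence class.

Let $\Upsilon$ be the set of {\em families} $(a\sepi B)$, where $a\in N$
and $\emptyset\neq B\subseteq N\setminus\{a\}$. The family $(a\sepi B)$
{\em occurs} in $G$ if $\pa_G(a)=B$, and the {\em code}
$\eta_G\in\R^{\Upsilon}$ of $G$ is the indicator vector of the families
occurring in it. The {\em family-variable polytope} is
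$$
\FVP:=\operatorname{conv}\{\,\eta_G:\ G\in\DAG\,\}.
$$
The zero vector and all unit vectors are codes, so $\FVP$ is
full-dimensional. We say that a face contains a graph if it contains its
code.

An {\em objective} is a vector $o\in\R^{\Upsilon}$. With the convention
$o(a\sepi\emptyset):=0$, its value at $G$ is
$$
\langle o,\eta_G\rangle=\sum_{a\in N}o(a\sepi\pa_G(a)).
$$
The graphs maximizing this value are called {\em optimal} for $o$.

\begin{definition}[score equivalence]
An objective is {\em SE} if it has equal values at any two Markov
equivalent graphs. A face of $\FVP$ is {\em SE} if it can be defined by a
valid inequality $\langle o,\eta\rangle\leq u$ in which $o$ is SE. A face
is {\em closed under Markov equivalence} if the graphs it contains form a
union of equivalence classes.
\end{definition}

\section{An elementary fact on facets}\label{sec.facets}

An element $o$ of a pointed convex cone is {\em extreme} if it generates
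an extreme ray. This means that $o\neq 0$ and that $o+v$ and $o-v$ both lie
in the cone only if $v$ is a real multiple of $o$.

Let $X$ be a finite set which affinely spans $\R^d$. For $o\in\R^d$,
denote by $X_o$ the set of points of $X$ maximizing
$\langle o,\cdot\rangle$. The {\em normal cone} at a non-empty set
$Y\subseteq X$ is the pointed cone
$$
\NC(Y):=\{\,o\in\R^d:\ Y\subseteq X_o\,\}.
$$
The next fact is standard (see \cite[\S\,7.1]{Zie95} for normal cones); we
include its proof.

\begin{lemma}\label{lem.normal}
For $o\in\NC(Y)$, the face $\operatorname{conv}X_o$ of\/
$\operatorname{conv}X$ is a facet iff $o$ is extreme in $\NC(Y)$.
\end{lemma}

\begin{proof}
Both conditions fail for $o=0$, so let $o\neq 0$. Let $L$ be the space of
vectors $v$ such that $\langle v,\cdot\rangle$ is constant on $X_o$. It
contains $o$, and its dimension is the codimension of the face. Hence the
face is a facet iff $L=\R o$, and it suffices to show that
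$$
v\in L\quad\Longleftrightarrow\quad
o\pm\varepsilon v\in\NC(Y)\ \text{ for some }\varepsilon>0 .
$$
If $v\in L$ and $\varepsilon$ is small, then $X_{o\pm\varepsilon v}=X_o$
because $X$ is finite. Conversely, let $o\pm\varepsilon v\in\NC(Y)$ and fix
$y\in Y$. Every $x\in X_o$ satisfies
$0\geq\langle o\pm\varepsilon v,x-y\rangle
=\pm\varepsilon\langle v,x-y\rangle$ for both signs, so $v\in L$.
\end{proof}

\section{Observations on increasing objectives}\label{sec.increasing}

Call an objective $o$ {\em increasing} if $o(a\sepi A)\leq o(a\sepi B)$
whenever $a\in N$ and $A\subseteq B\subseteq N\setminus\{a\}$. This
property was studied for facets in \cite[\S\,4]{CHS17} and
\cite[\S\,6.1]{CJKB17}. The idea of deleting and adding arrows comes from
there; we state it in a form which serves for both
Theorem~\ref{thm.equiv} and Theorem~\ref{thm.main}.

\begin{lemma}\label{lem.increasing}
Let $o$ be an objective.
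\begin{itemize}
\item[(i)] If each family occurs in some optimal graph, then $o$ is
increasing.
\item[(ii)] If $o$ is increasing, then some full graph is optimal.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $A\subsetneq B\subseteq N\setminus\{a\}$ and take an optimal
graph in which $(a\sepi B)$ occurs. Deleting the arrows from
$B\setminus A$ to $a$ changes the value by $o(a\sepi A)-o(a\sepi B)$, which
therefore cannot be positive. For (ii), extend an optimal graph to a full
one; the value does not decrease.
\end{proof}

\begin{corollary}\label{cor.full}
Every facet of\/ $\FVP$ contains a full graph.
\end{corollary}

\begin{proof}
If each family occurs in some graph of the facet, apply both parts of
Lemma~\ref{lem.increasing} to its defining objective. Otherwise the facet
lies in a hyperplane $\eta(a\sepi B)=0$. Having codimension one, it is the
intersection of $\FVP$ with this hyperplane, so it contains the full
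graphs in which $a$ comes first.
\end{proof}

\section{SE objectives and set functions}\label{sec.SE}

A real function $m$ on the subsets of $N$ is {\em standardized} if
$m(S)=0$ whenever $|S|\leq 1$. The increments of such a function form an
objective:
\begin{equation}\label{eq.om}
o_m(a\sepi B):=m(\{a\}\cup B)-m(B)\qquad
\text{for }a\in N,\ B\subseteq N\setminus\{a\}.
\end{equation}
Summing increments along a chain from $\emptyset$ to $S$ gives back
$m(S)$. Hence the linear map $m\mapsto o_m$ is injective, and
\begin{equation}\label{eq.value}
\langle o_m,\eta_H\rangle=m(N)\qquad\text{for every full graph }H.
\end{equation}
The two lemmas below show that the SE objectives are exactly the $o_m$;
compare \cite[Lemmas 5 and 6]{CHS17}. The first is the familiar
construction of a potential from path independence.

\begin{lemma}\label{lem.potential}
If an objective $o$ has the same value at all full graphs, then $o=o_m$
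for some standardized $m$.
\end{lemma}

\begin{proof}
Given $S\subseteq N$, order it as $s_1,\ldots,s_k$ and put
$$
m(S):=\sum_{i=1}^{k}o(s_i\sepi\{s_1,\ldots,s_{i-1}\}).
$$
The sum does not depend on the order. Indeed, two orders of $S$, continued
by the same order of $N\setminus S$, give two full graphs; these have equal
values, and the nodes outside $S$ contribute the same terms to both.
Clearly, $m$ is standardized. Ordering $\{a\}\cup B$ with $a$ last gives
$m(\{a\}\cup B)=m(B)+o(a\sepi B)$.
\end{proof}

Put $\Lambda:=\{T\subseteq N:\ |T|\geq 2\}$. For $T\in\Lambda$, let
$m_T(S):=1$ if $T\subseteq S$, and $m_T(S):=0$ otherwise. These functions,
known as unanimity games, form a basis of the standardized functions,
because the matrix $[m_T(S)]_{T,S\in\Lambda}$ is unitriangular when the
sets are listed by size. By \eqref{eq.om}, $o_{m_T}(a\sepi B)$ is $1$ if
$a\in T$ and $T\setminus\{a\}\subseteq B$, and is $0$ otherwise. Thus
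\begin{equation}\label{eq.imset}
\ci_G(T):=\langle o_{m_T},\eta_G\rangle
=|\{\,a\in T:\ T\setminus\{a\}\subseteq\pa_G(a)\,\}|,
\end{equation}
which is $0$ or $1$ by acyclicity. The vector $\ci_G$ is the {\em
characteristic imset} of $G$ \cite{HLS12,SH13}. Its invariance under Markov
equivalence is known from \cite{HLS12}, and the next proof checks it
directly.

\begin{lemma}\label{lem.SE}
For every standardized $m$, the objective $o_m$ is SE.
\end{lemma}

\begin{proof}
By linearity and symmetry, it suffices to show that $G\sim H$ and
$\ci_G(T)=1$ imply $\ci_H(T)=1$. Let $a\in T$ satisfy
$T\setminus\{a\}\subseteq\pa_G(a)$, and let $b$ be the last node of $T$ in
an order consonant with $H$. If some $t\in T\setminus\{b\}$ were not
adjacent to $b$, then $a\notin\{b,t\}$, and $b\to a\leftarrow t$ would be an
immorality in $G$, hence in $H$. This contradicts the choice of $b$. So all
nodes of $T\setminus\{b\}$ are adjacent to $b$, and they are its parents in
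$H$ since they precede it.
\end{proof}

\section{SE facets and supermodular functions}\label{sec.super}

We first identify the SE facets by the graphs they contain.

\begin{theorem}\label{thm.equiv}
For a facet $F$ of\/ $\FVP$, each of the following statements implies the
other two:
\begin{itemize}
\item[(a)] $F$ is closed under Markov equivalence,
\item[(b)] $F$ contains every full graph,
\item[(c)] $F$ is SE.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{cor.full} gives (a)$\Rightarrow$(b).
Lemmas~\ref{lem.potential} and~\ref{lem.SE}, applied to an objective
defining $F$, give (b)$\Rightarrow$(c). Finally, (c)$\Rightarrow$(a) holds
by the definition of an SE objective.
\end{proof}

\begin{definition}[supermodular cone]
A set function $m$ is {\em supermodular} if
\begin{equation}\label{eq.super}
m(U)-m(U\cap V)\leq m(U\cup V)-m(V)\qquad\text{for all }U,V\subseteq N.
\end{equation}
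The standardized supermodular functions form a pointed cone $\KON$. Such a
function is {\em extreme} if it is extreme in $\KON$.
\end{definition}

Recall that a standardized $m$ is supermodular iff $o_m$ is increasing. For
necessity take $U=\{a\}\cup A$ and $V=B$ in \eqref{eq.super}. For
sufficiency add the elements of $U\setminus V$ one at a time to both
$U\cap V$ and $V$, and sum the inequalities between the increments. This
leads to the following form of \cite[Lemma~7]{CHS17}.

\begin{lemma}\label{lem.cone}
All full graphs are optimal for an objective $o$ iff $o=o_m$ for some
$m\in\KON$.
\end{lemma}

\begin{proof}
If all full graphs are optimal, then $o=o_m$ by Lemma~\ref{lem.potential}.
Each family occurs in a full graph, so $o_m$ is increasing by
Lemma~\ref{lem.increasing}(i), that is, $m\in\KON$. Conversely, if
$m\in\KON$, then some full graph is optimal for $o_m$ by
Lemma~\ref{lem.increasing}(ii), and by \eqref{eq.value} all of them are.
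\end{proof}

The main theorem now follows by reading Lemma~\ref{lem.cone} as a
description of a normal cone.

\begin{theorem}\label{thm.main}
Let $o\in\R^{\Upsilon}$ and $u\in\R$. The inequality
$\langle o,\eta\rangle\leq u$ defines a facet of\/ $\FVP$ containing every
full graph (equivalently, an SE facet) iff there is an extreme standardized
supermodular function $m$ such that $o=o_m$ and $u=m(N)$, the common value
of $o_m$ at the full graphs.
\end{theorem}

\begin{proof}
Let $X$ be the set of all codes and $Y$ the set of codes of full graphs. By
Lemma~\ref{lem.cone}, the injective linear map $m\mapsto o_m$ carries
$\KON$ onto $\NC(Y)$. In view of \eqref{eq.value}, the valid inequalities
tight at all full graphs are therefore exactly
$\langle o_m,\eta\rangle\leq m(N)$ with $m\in\KON$. By
Lemma~\ref{lem.normal}, such an inequality defines a facet iff $o_m$ is
extreme in $\NC(Y)$, that is, iff $m$ is extreme in $\KON$.
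\end{proof}

\section{Consequences for the characteristic-imset polytope}
\label{sec.imset}

Extend \eqref{eq.imset} to a linear map $\eta\mapsto\ci_\eta$ from
$\R^{\Upsilon}$ to $\R^{\Lambda}$ by
$\ci_\eta(T):=\langle o_{m_T},\eta\rangle$. The image of $\FVP$ is the
{\em characteristic-imset polytope} $\CIP$. All full graphs are sent to the
all-ones vector, called the {\em 1-imset}. By linearity, every
$z\in\R^{\Lambda}$ satisfies
\begin{equation}\label{eq.transfer}
\langle z,\ci_\eta\rangle=\langle o_m,\eta\rangle,
\qquad\text{where }m=\sum_{T\in\Lambda}z(T)\,m_T .
\end{equation}
By \S\,\ref{sec.SE}, the map $z\mapsto o_m$ is a linear bijection from
$\R^{\Lambda}$ onto the SE objectives; compare \cite[Lemma~10]{CHS17}. In
particular, a non-zero $z$ is not constant on $\CIP$, so $\CIP$ is
full-dimensional. The following is \cite[Corollary~6]{CHS17}, apart from
its claim on the zero vector.

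\begin{corollary}
Under \eqref{eq.transfer}, the facets of\/ $\CIP$ through the 1-imset
correspond to the SE facets of\/ $\FVP$.
\end{corollary}

\begin{proof}
The bijection carries the normal cone of $\CIP$ at the 1-imset onto the
normal cone of $\FVP$ at the codes of full graphs. Apply
Lemma~\ref{lem.normal} to both cones, and then Theorem~\ref{thm.equiv}.
\end{proof}

With \eqref{eq.transfer} at hand, the remaining theorem of \cite{CHS17}
follows by essentially the argument given there.

\begin{theorem}\label{thm.LP}
Let $\POL\subseteq\R^{\Upsilon}$ be given by the constraints
\begin{itemize}
\item $\langle z,\ci_\eta\rangle\leq u$, one for each facet
$\langle z,\ci\rangle\leq u$ of\/ $\CIP$ not containing the zero vector,
\item $\eta\geq 0$, and $\sum_{B\neq\emptyset}\eta(a\sepi B)\leq 1$ for
each $a\in N$.
\end{itemize}
Then every SE objective has the same maximum over $\POL$ as over $\FVP$.
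\end{theorem}

\begin{proof}
Clearly, $\FVP\subseteq\POL$. An SE objective depends on $\eta$ only
through $\ci_\eta$, so it suffices to show that $\ci_\eta\in\CIP$ for
$\eta\in\POL$. The facet inequalities of $\CIP$ not imposed on $\POL$ have
the form $\langle z,\ci_\eta\rangle\leq 0$. They hold when $\eta$ is a unit
vector, since unit vectors are codes, and hence for all $\eta\geq 0$.
\end{proof}

\section{A counter-example for general faces}\label{sec.example}

Conjecture~1 of \cite{CHS17} asserts that the implication
(a)$\Rightarrow$(c) of Theorem~\ref{thm.equiv} holds for all faces of
$\FVP$. We show that it fails whenever $|N|\geq 4$. Take distinct
$a,b,c,d\in N$, and abbreviate $\{a,d\}$ to $ad$ and so on. Every SE
objective $o=o_m$ satisfies
\begin{equation}\label{eq.hexagon}
o(b\sepi ad)+o(c\sepi bd)+o(a\sepi cd)
=o(a\sepi bd)+o(b\sepi cd)+o(c\sepi ad),
\end{equation}
since both sides equal $m(abd)+m(bcd)+m(acd)-m(ad)-m(bd)-m(cd)$. Let $F$
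consist of those $\eta\in\FVP$ that vanish outside the first five families
in \eqref{eq.hexagon}. It is a face because $\eta\geq 0$ on $\FVP$.

By \cite[Theorem~2]{Chi95}, a graph $G$ which is Markov equivalent to a
different graph has an arrow $x\to y$ with $\pa_G(y)=\{x\}\cup\pa_G(x)$.
A graph in $F$ has no such arrow, since its parent sets have size $0$
or~$2$. So each graph in $F$ is alone in its class, and $F$ is closed under
Markov equivalence.

Suppose that $F$ is defined by $\langle o,\eta\rangle\leq u$ with an SE
objective $o$. Since $F$ contains the zero vector and the unit vectors of
the five families, $u=0$ and the first five terms of \eqref{eq.hexagon}
vanish. Hence $o(c\sepi ad)=0$, which puts the unit vector of
$(c\sepi ad)$ in $F$, a contradiction. Thus $F$ is not SE. This does not
conflict with the computation for $|N|=4$ reported in \cite{CHS17}, which
covered only the maximal proper faces closed under Markov equivalence.

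\section{Conclusions}\label{sec.conclusions}

The correspondence between SE facets and extreme supermodular functions
expresses a single geometric fact: the normal cone of $\FVP$ at the full
graphs is a linear copy of the supermodular cone (Lemma~\ref{lem.cone}). To
prove it, one only has to reorder an initial segment of a total order
(Lemma~\ref{lem.potential}) and to delete or add arrows
(Lemma~\ref{lem.increasing}). Closure under Markov equivalence forces a
facet to be SE because every facet contains a full graph
(Corollary~\ref{cor.full}). A smaller face need not contain one, and then
the implication can fail (\S\,\ref{sec.example}).

\end{document}
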